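\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ec}{\mathcal{E}_K}
\newcommand{\Hc}{\mathcal{H}_K}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Heteroclinics with degenerate potentials]{Fractional Allen-Cahn heteroclinics\\ with degenerate potentials: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Pas, Dipierro, Piccinini and Valdinoci on existence, uniqueness, regularity and decay of the heteroclinic minimizer of
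\[
\frac14\iint_{\R^2\setminus(\R\setminus\Omega)^2}|u(x)-u(y)|^2K(x-y)\,dx\,dy+\int_\Omega W(u(x))\,dx,
\]
where $K$ is a rough kernel of fractional order and the wells of $W$ may be degenerate. Existence follows from a rearrangement and Helly's theorem, and the decay of the minimizer from integrating the equation against a bump function. No result on non-local equations is quoted. The original slow oscillation assumption on $K$ turns out to be unnecessary.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem setting}
This note concerns one-dimensional transition layers for the non-local Ginzburg-Landau energy
\[
\Ec(u;\Omega):=\Hc(u,\Omega)+\int_\Omega W(u(x))\,dx,
\]
where $\Omega\subseteq\R$ is an interval and
\[
\Hc(u,\Omega):=\frac14\iint_{\R^2\setminus(\R\setminus\Omega)^2}|u(x)-u(y)|^2K(x-y)\,dx\,dy.
\]
The kernel $K$ is only measurable. We fix $s\in(0,1)$, $0<\lambda\le\Lambda$ and $r_0>0$ and require that, for a.e.\ $x\in\R$,
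\begin{gather}
K(x)=K(-x),\tag{K1}\label{K1}\\
\lambda\mathds{1}_{(-r_0,r_0)}(x)\,|x|^{-1-2s}\le K(x)\le\Lambda|x|^{-1-2s}.\tag{K2}\label{K2}
\end{gather}
Some of the decay estimates need the lower bound at all scales:
\begin{equation}\tag{K3}\label{K3}
\lambda|x|^{-1-2s}\le K(x)\le\Lambda|x|^{-1-2s}.
\end{equation}
The potential $W:\R\to[0,+\infty)$ satisfies
\begin{gather}
W\in C^{2,\vartheta}_{\rm loc}(\R)\ \text{ for some }\vartheta>0,\qquad W(\pm1)=W'(\pm1)=0,\tag{W1}\label{W1}\\
W>0\ \text{ in }(-1,1),\tag{W2}\label{W2}
\end{gather}
and, for some $C_1,\dots,C_4>0$, $\xi\in(0,1)$, $\alpha\ge\beta\ge2$ and $\gamma\ge\delta\ge2$,
\begin{equation}\tag{W3}\label{W3}
\begin{cases}
C_1(1+t)^{\alpha-2}\le W''(t)\le C_2(1+t)^{\beta-2}&\text{for }t\in(-1,-1+\xi],\\
C_3(1-t)^{\gamma-2}\le W''(t)\le C_4(1-t)^{\delta-2}&\text{for }t\in[1-\xi,1).
\end{cases}
\end{equation}
The Euler-Lagrange equation is the fractional Allen-Cahn equation
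\begin{equation}\label{AC}
L_Ku=W'(u)\ \text{ in }\R,\qquad L_Ku(x):={\rm PV}\int_\R(u(y)-u(x))K(x-y)\,dy.
\end{equation}

For the fractional Laplacian, layers were constructed by Palatucci, Savin and Valdinoci~\cite{PSV} and by Cabr\'e and Sire~\cite{CaS}. Integrable kernels had been studied by Alberti and Bellettini~\cite{AB}. Cozzi and Passalacqua~\cite{CP} treated all kernels satisfying \eqref{K1} and \eqref{K2}, with $W$ even and non-degenerate, and left the non-even case open.

Potentials as in \eqref{W3} are the subject of the paper~\cite{DDPV} by De Pas, Dipierro, Piccinini and Valdinoci. Their main result, \cite[Theorem~1.5]{DDPV}, assumes also a slow oscillation condition (K4), which controls $\sup_xK(\sigma x)/K(x)$ as $\sigma\nearrow1$. Building on that theorem, De Pas, Dipierro and Valdinoci~\cite{DDV} sharpened two of its estimates by a further barrier construction. We give one short argument for all of these statements.

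\subsection{Heteroclinic minimizers of $\Ec$}

\begin{defn}\label{def}
A function $u\in L^\infty(\R)$ is a \emph{class~A minimizer} of $\Ec$ if, for every bounded open interval $\Omega$, the energy $\Ec(u;\Omega)$ is finite and $\Ec(u;\Omega)\le\Ec(u+\phi;\Omega)$ for all $\phi\in C_0^\infty(\Omega)$.
\end{defn}

Boundedness is not written in \cite[Definition~1.3]{DDPV}, but the uniqueness proof in \cite[Lemma~7.1]{DDPV} takes the stronger property $|u|\le1$ for granted. We prove that property in Lemma~\ref{range}. Remark~\ref{unb} shows that boundedness is automatic if arbitrary competitors are allowed, as in~\cite{CP}, and also if $s>1/2$ or $W$ has power growth.

The admissible class and the renormalized energy are
\[
\X:=\Big\{u\in L^1_{\rm loc}(\R):\lim_{x\to\pm\infty}u(x)=\pm1\Big\},\qquad
\mathcal G(u):=\limsup_{\rho\to+\infty}\frac{\Ec(u;[-\rho,\rho])}{\Psi_s(\rho)},
\]
where $\Psi_s(\rho)$ equals $\rho^{1-2s}$ if $s<1/2$, $\log\rho$ if $s=1/2$, and $1$ if $s>1/2$.

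\begin{theorem}\label{main}
Assume \eqref{K1}, \eqref{K2} and \eqref{W1}--\eqref{W3}. Then $\X$ contains a class~A minimizer $u$ of $\Ec$, and only one up to translations.

It satisfies $u\in C^{1+2s+\theta}(\R)$ for some $\theta\in(0,1)$, $u'>0$ and $\mathcal G(u)<+\infty$. Every solution of \eqref{AC} in $\X$ with values in $[-1,1]$, and in particular every non-decreasing one, is a translate of $u$.

There are $C,R_0>0$ such that, for $x\ge R_0$,
\begin{equation}\label{up}
1+u(-x)\le Cx^{-\frac{2s}{\alpha-1}},\qquad 1-u(x)\le Cx^{-\frac{2s}{\gamma-1}}.
\end{equation}
If \eqref{K3} holds, then in addition, for some $c\in(0,C]$ and all $x\ge R_0$,
\begin{align}
1+u(-x)&\ge cx^{-\frac{2s}{\beta-1}},& 1-u(x)&\ge cx^{-\frac{2s}{\delta-1}},\label{low}\\
u'(-x)&\ge cx^{-1-\frac{2s(\alpha-\beta+1)}{\alpha-1}},& u'(x)&\ge cx^{-1-\frac{2s(\gamma-\delta+1)}{\gamma-1}},\label{dlow}\\
u'(-x)&\le Cx^{-1-\frac{2s(\beta-\alpha+1)}{\beta-1}},& u'(x)&\le Cx^{-1-\frac{2s(\delta-\gamma+1)}{\delta-1}}.\label{dup}
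\end{align}
\end{theorem}

\begin{corol}\label{odd}
If moreover $W$ is even on $[-1,1]$, then the translate of $u$ that vanishes at the origin is odd.
\end{corol}

\begin{rem}
These statements contain \cite[Theorems~1.5 and~1.6]{DDPV}. Indeed, \eqref{up} and \eqref{dlow} appear there unchanged. For the other two estimates, let
\[
a:=\frac1{\beta-1},\qquad b:=\frac{\alpha-\beta+1}{\alpha-1},\qquad\text{so that}\qquad b-a=\frac{(\alpha-\beta)(\beta-2)}{(\alpha-1)(\beta-1)}\ge0.
\]
At $-\infty$, the right-hand sides of \eqref{low} and \eqref{dup} are $cx^{-2sa}$ and $Cx^{-1-2s+2s(\alpha-2)a}$. The bounds of \cite{DDPV} are the weaker ones with $b$ in place of $a$, and the same holds at $+\infty$.

The exponents in \eqref{low} and \eqref{dup} are those of \cite[Theorem~1.4]{DDV}. We need neither the restriction $\max\{\alpha-\beta,\gamma-\delta\}<1$ made there, nor its counterpart in~\cite{DDPV}, nor (K4). In particular, compactly supported kernels are allowed in the first part of Theorem~\ref{main}.
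\end{rem}

Let us compare the two proofs. In~\cite{DDPV} the energy is minimized on long intervals. The transition must then be kept away from the endpoints, which takes boundary regularity and a dilation argument based on (K4). Minimality of the limit comes from \cite[Theorem~3]{CP}. We truncate the kernel instead of the domain. Translation invariance is then preserved, so the transition can simply be centered, and minimality is written in a form that survives pointwise limits. The decay estimates of~\cite{DDPV} rest on a barrier construction and on asymptotic expansions of $L_K$ on power-like functions. Here both bounds on $u$ are read off from the single identity~\eqref{test}, and each bound on $u'$ comes from one contact point. The results we quote are Helly's selection theorem, the Hardy-Littlewood rearrangement inequality and the description of H\"older spaces by finite differences.

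Most of the tools have a history. Monotone rearrangement was applied to optimal profiles in~\cite{AB}, where Lemma~\ref{rearr} is essentially contained. Our proof of it is a continuous version of the familiar comparison with minima and maxima of translates. Truncated kernels were used to build class~A minimizers in~\cite{CV}, which also contains an energy bound by comparison like ours. Approximation of the kernel was combined with Helly's theorem in~\cite{Ch}. Uniqueness is proved by the sliding method~\cite{BN}, as in \cite{PSV,CP,DDPV}. Rescaled test functions are standard in Liouville theorems~\cite{MP}, and the two contact arguments are adapted from proofs of non-local Harnack inequalities~\cite{CS,RS}. Finally, Proposition~\ref{reg} is known for weak solutions \cite[Proposition~3.13]{CP}. We deduce it from an inequality in the spirit of the maximum principles of \cite{CoV,WZ}.

\subsection{Organization of the paper}
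Section~\ref{s:prel} fixes the notation and proves regularity. Existence, uniqueness and decay are treated in Sections~\ref{s:ex}, \ref{s:un} and~\ref{s:dec}, and are put together in Section~\ref{s:end}.

\section{Preliminaries}\label{s:prel}

From now on \eqref{K1}, \eqref{K2} and \eqref{W1}--\eqref{W3} are in force. We write $L:=L_K$, and $\|\cdot\|_p$ is the norm of $L^p(\R)$. Elements of $C^\sigma(\R)$ are bounded, and $C^0(\R)$ stands for $L^\infty(\R)$. The positive constants $c,C$ never depend on the scales $h,r,\rho,R$. We fix an even function $0\le\eta\in C_0^\infty((-1,1))$ of integral one and set $\eta_r(x):=r^{-1}\eta(x/r)$.

\subsection{Analytical setting}
If $w\in C^\sigma(\R)$ with $\sigma>2s$, then
\[
Lw(x)=\frac12\int_\R\big(w(x+z)+w(x-z)-2w(x)\big)K(z)\,dz
\]
is bounded and continuous. For $\phi\in C_0^\infty(\R)$, the second difference has $L^p$ norm at most $\min\{z^2\|\phi''\|_p,4\|\phi\|_p\}$. Splitting the integral at $|z|=R$ gives
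\begin{equation}\label{Lphi}
\|L\phi\|_p\le C\big(R^{2-2s}\|\phi''\|_p+R^{-2s}\|\phi\|_p\big)\qquad\text{for }R>0,\ p\in\{1,\infty\}.
\end{equation}
For $w\in L^\infty(\R)$ we can thus define $Lw$ as the distribution $\phi\mapsto\int wL\phi$, and $L$ commutes with translations and mollification. We understand \eqref{AC} in this sense, which covers bounded weak and pointwise solutions.

For $u\in L^\infty(\R)$ and $\phi\in C_0^\infty(\R)$, set
\[
D_K(u,\phi):=\Hc(\phi,\R)+\int_\R\big(W(u+\phi)-W(u)-u\,L_K\phi\big)\,dx.
\]
If $\Ec(u;\Omega)<+\infty$ and $\phi\in C_0^\infty(\Omega)$, then
\begin{equation}\label{diff}
\Ec(u+\phi;\Omega)-\Ec(u;\Omega)=D_K(u,\phi).
\end{equation}
To see this, expand the square, symmetrize the mixed term on $\{|x-y|>\eps\}$ and let $\eps\to0$. This uses only \eqref{K1} and the upper bound in \eqref{K2}, and $\Omega=\R$ is allowed.

We use the strong maximum principle in the following form.

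\begin{lemma}\label{mp}
If a non-constant $w\in C^\sigma(\R)$, $\sigma>2s$, attains its maximum, then $Lw<0$ at some maximum point.
\end{lemma}

\begin{proof}
Take a boundary point $x_0$ of the set of maximum points. Then $w-w(x_0)$ is non-positive, and is negative on a non-empty open subset of $(x_0-r_0,x_0+r_0)$.
\end{proof}

\subsection{Regularity results}

\begin{lemma}\label{apriori}
If $w,Lw\in L^\infty(\R)$ and $0<r\le r_0$, then
\[
\|w\|_\infty\le\|\eta_r*w\|_\infty+Cr^{2s}\|Lw\|_\infty.
\]
\end{lemma}

\begin{proof}
By mollification we may assume that all derivatives of $w$ are bounded. Replacing $w$ by a $C^2_{\rm loc}$ limit of translates of $\pm w$ does not increase the right-hand side, so we may also assume $w(0)=\|w\|_\infty$. By \eqref{K2} we have $\eta_r\le Cr^{2s}K$. Hence
\[
w(0)-\eta_r*w(0)=\int_\R(w(0)-w(y))\,\eta_r(y)\,dy\le-Cr^{2s}Lw(0).\qedhere
\]
\end{proof}

Let $\Delta_hw:=w(\cdot+h)-w$. We recall a classical fact \cite[Sections~2.5.7 and~2.5.12]{Tr}: if $w\in L^\infty(\R)$, $k\in\mathbb N$, $\tau\in(0,k)\setminus\mathbb N$ and $\|\Delta_h^kw\|_\infty\le Ch^\tau$ for all small $h>0$, then $w$ has a representative in $C^\tau(\R)$.

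\begin{prop}\label{reg}
Every bounded solution $u$ of \eqref{AC} belongs to $C^{1+2s+\theta}(\R)$ for some $\theta\in(0,1)$. In particular, \eqref{AC} holds pointwise, and so does
\begin{equation}\label{lin}
Lu'=W''(u)\,u'.
\end{equation}
\end{prop}

\begin{proof}
Suppose that $Lu\in C^\sigma(\R)$ with $\sigma\in[0,2)$. Fix $\eps\in(0,1)$ and an integer $k\ge4/\eps$. For small $h$, apply Lemma~\ref{apriori} to $\Delta_h^ku$ with $r:=h^{1-\eps}$. Since $\|\Delta_h^k\eta_r\|_1\le C(h/r)^k$, we get
\[
\|\Delta_h^ku\|_\infty\le C(h/r)^k+Cr^{2s}h^\sigma\le Ch^{\sigma+2s(1-\eps)}.
\]
Thus $u\in C^\tau(\R)$ for all $\tau\in(0,\sigma+2s)$. We may assume $\vartheta<1$, and then $Lu=W'(u)\in C^{\min\{\tau,1+\vartheta\}}(\R)$. Starting from $\sigma=0$, we reach $\sigma=1+\vartheta$ in finitely many steps. One more step gives the claim for any $\theta\in(0,\vartheta)$.
\end{proof}

\begin{corol}\label{char}
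A function $u\in L^\infty(\R)$ is a class~A minimizer if and only if $D_K(u,\phi)\ge0$ for all $\phi\in C_0^\infty(\R)$. In this case $u$ solves \eqref{AC}, and $\Ec(u;\Omega)\le\Ec(v;\Omega)$ whenever $v\in L^\infty(\R)$ agrees with $u$ outside a bounded interval $\Omega$.
\end{corol}

\begin{proof}
The condition is necessary by \eqref{diff}. If it holds, differentiating $D_K(u,t\phi)$ at $t=0$ gives \eqref{AC}. So $u$ is Lipschitz, its energy in bounded intervals is finite, and \eqref{diff} shows that it is a class~A minimizer.

For the last claim, assume $\Ec(v;\Omega)<+\infty$ and let $\phi:=v-u$. As in \eqref{diff}, but letting $L$ act on the regular function $u$,
\[
\Ec(v;\Omega)-\Ec(u;\Omega)=\Hc(\phi,\R)+\int_\R\big(W(u+\phi)-W(u)-\phi\,Lu\big)\,dx.
\]
With $\eta_r*\phi$ in place of $\phi$, the right-hand side is $D_K(u,\eta_r*\phi)\ge0$. By Jensen's inequality $\Hc(\eta_r*\phi,\R)\le\Hc(\phi,\R)$, and the integral passes to the limit $r\to0$ by dominated convergence.
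\end{proof}

\section{Minimizing the energy on the whole line}\label{s:ex}

Let $\A$ be the set of bounded measurable functions $v$ with $v(x)={\rm sign}(x)$ for all large~$|x|$.

\begin{lemma}\label{rearr}
Let $J\ge0$ be any measurable kernel. For each $v\in\A$ there is a non-decreasing $w\in\A$ with $\E_J(w;\R)\le\E_J(v;\R)$.
\end{lemma}

\begin{proof}
Truncation at $\pm1$ does not increase the energy, so let $|v|\le1$. Choose $T>0$ such that $v(x)={\rm sign}(x)$ for $|x|\ge T/2$. For each $x$, either $v(x)=-1$ or $v(x+T)=1$, so $v(x+T)\ge v(x)$. Therefore
\[
\mu(x,\tau):=\int_x^{x+T}\mathds 1_{\{v>\tau\}}(y)\,dy
\]
is continuous and non-decreasing in $x$. For $t\in(0,T)$, set
\[
w_t(x):=\sup\{\tau\in\R:\mu(x,\tau)>t\}.
\]
This function is lower semicontinuous in $(x,t)$, and each $w_t$ is a non-decreasing element of $\A$.

For fixed $x$, the map $t\mapsto w_t(x)$ is the decreasing rearrangement of $t\mapsto v(x+t)$ on $(0,T)$. Equimeasurability and the Hardy-Littlewood inequality $\int_0^Tfg\le\int_0^Tf^*g^*$ for decreasing rearrangements \cite[Theorem~378]{HLP} give
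\begin{align*}
\int_0^TW(w_t(x))\,dt&=\int_0^TW(v(x+t))\,dt,\\
\int_0^T|w_t(x)-w_t(y)|^2\,dt&\le\int_0^T|v(x+t)-v(y+t)|^2\,dt.
\end{align*}
By Tonelli's theorem and translation invariance, $\int_0^T\E_J(w_t;\R)\,dt\le T\,\E_J(v;\R)$. Hence some $w_t$ has the required property.
\end{proof}

\begin{prop}\label{exist}
There is a class~A minimizer $u\in\X$ with $u(0)=0$, $u'>0$ and $\mathcal G(u)<+\infty$.
\end{prop}

\begin{proof}
\emph{Construction.} Let $K_j:=K\mathds 1_{(-j,j)}$. Lipschitz elements of $\A$ have finite energy $\E_{K_j}(\,\cdot\,;\R)$. By Lemma~\ref{rearr}, there is a non-decreasing $u_j\in\A$ with
\[
\E_{K_j}(u_j;\R)\le\inf_{\A}\E_{K_j}(\,\cdot\,;\R)+\frac1j<+\infty.
\]
After a translation, $xu_j(x)\ge0$ for all $x$. By Helly's theorem, a subsequence converges pointwise to a non-decreasing $u:\R\to[-1,1]$ with $xu(x)\ge0$.

Let $\phi\in C_0^\infty(\R)$. Since $u_j+\phi\in\A$, \eqref{diff} gives $D_{K_j}(u_j,\phi)\ge-1/j$. Moreover, $\|L_{K_j}\phi-L_K\phi\|_1\le Cj^{-2s}\|\phi\|_1$, so dominated convergence yields $D_K(u,\phi)\ge0$. By Corollary~\ref{char}, $u$ is a class~A minimizer and solves \eqref{AC}. In particular, it is Lipschitz and $u(0)=0$.

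\emph{Energy bound.} For $\rho\ge2$, compare $u$ with
\[
v(x):=\max\big\{u(x),\min\{1,\rho-1-|x|\}\big\}.
\]
We have $v=u$ for $|x|\ge\rho$ and $v=1$ for $|x|\le\rho-2$, so $\int_{-\rho}^\rho W(v)\le C$. Also, $|v|\le1$, the Lipschitz constant of $v$ is bounded independently of $\rho$, and its total variation is at most $6$. Thus $\|v(\cdot+z)-v\|_1\le6|z|$, and
\[
\int_{-\rho}^\rho|v(x+z)-v(x)|^2\,dx\le C\min\{z^2,|z|,\rho\}.
\]
By Corollary~\ref{char},
\begin{equation}\label{energy}
\Ec(u;[-\rho,\rho])\le\Ec(v;[-\rho,\rho])\le C+C\int_0^\infty\frac{\min\{z^2,z,\rho\}}{z^{1+2s}}\,dz\le C\Psi_s(\rho).
\end{equation}

\emph{Limits and strict monotonicity.} Let $a_-\le0\le a_+$ be the limits of $u$ at $-\infty$ and $+\infty$. Since $\Psi_s(\rho)=o(\rho)$, \eqref{energy} gives
\[
W(a_-)+W(a_+)=\lim_{\rho\to+\infty}\frac1\rho\int_{-\rho}^\rho W(u)\,dx=0.
\]
By \eqref{W2}, $a_\pm=\pm1$, that is, $u\in\X$. Finally, $Lu'=0$ at every zero of $u'$, by \eqref{lin}. If there were such a zero, Lemma~\ref{mp} applied to $-u'$ would force $u'\equiv0$, which is impossible.
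\end{proof}

\section{A uniqueness result}\label{s:un}

In this section and the next, $u$ is the function given by Proposition~\ref{exist}.

\begin{lemma}\label{range}
Every class~A minimizer $v\in\X$ satisfies $|v|\le1$.
\end{lemma}

\begin{proof}
By Corollary~\ref{char} and Proposition~\ref{reg}, $v$ is a regular solution of \eqref{AC}. Suppose that $M:=\sup v>1$. This value is attained, so Lemma~\ref{mp} gives $W'(M)<0$. As $W\ge0$, it follows that $W(M)>0=W(1)$. Choose $a\in(1,M)$ with $W(a)<W(M)$, and let $t$ minimize $W$ on $[a,M]$. Then $\min\{v,t\}$ agrees with $v$ outside a bounded interval. Its interaction energy there is no larger than that of $v$, and its potential energy is strictly smaller. This contradicts Corollary~\ref{char}. The bound $v\ge-1$ is symmetric.
\end{proof}

\begin{prop}\label{unique}
Every solution $v\in\X$ of \eqref{AC} with $|v|\le1$ is a translate of $u$.
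\end{prop}

\begin{proof}
Let $w_t:=v-u(\cdot+t)$ and $S:=\{t\in\R:w_t\le0\text{ in }\R\}$. The set $S$ is closed, and it is bounded below because $v\not\equiv-1$. Fix $A>0$ such that $v\le-1+\xi$ on $(-\infty,-A]$ and $u\ge1-\xi$ on $[A,+\infty)$.

Let $t\notin S$. Since $w_t$ vanishes at infinity, it has a positive maximum. Lemma~\ref{mp} gives a point $x_t$ with
\[
v(x_t)>u(x_t+t)\qquad\text{and}\qquad W'(v(x_t))<W'(u(x_t+t)).
\]
By \eqref{W3}, $W'$ is increasing on $[-1,-1+\xi]$ and on $[1-\xi,1]$. Hence $v(x_t)>-1+\xi$ and $u(x_t+t)<1-\xi$, and so
\begin{equation}\label{trap}
-A<x_t<A-t.
\end{equation}
In particular $t<2A$. Thus $S$ is non-empty and has a least element $t_*$.

Let $t\nearrow t_*$. By \eqref{trap}, the points $x_t$ accumulate at some $x_*$, and $w_{t_*}(x_*)\ge0$. So $w_{t_*}$ attains the maximum value $0$. By \eqref{AC}, $Lw_{t_*}=0$ at every zero of $w_{t_*}$, and Lemma~\ref{mp} gives $w_{t_*}\equiv0$.
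\end{proof}

The following remark only concerns the convention made in Definition~\ref{def}.

\begin{rem}\label{unb}
Let $v\in\X$ have finite energy in bounded intervals, and let it minimize there among all measurable competitors. Then $v$ is bounded. Indeed, $\int_{x-r_0}^{x+r_0}|v|$ is bounded in $x$, so by \eqref{K2} there is $T>1$ with
\[
\int_\R(T-v(y))_+K(x-y)\,dy\ge2\qquad\text{for all }x\in\R.
\]
Let $t$ minimize $W(\tau)+\tau$ over $\tau\ge T$. The function $w:=(v-t)_+$ has bounded support. Replacing $v$ by $v-w$ raises the potential energy by at most $\int w$. Expanding the square, we see that it lowers the interaction energy by at least
\[
\iint_{\R^2}w(x)\,(t-v(y))_+K(x-y)\,dx\,dy\ge2\int_\R w\,dx.
\]
Hence $w=0$. The lower bound is symmetric.

If $W(\tau)$ is comparable to $|\tau|^p$ at infinity, with $p\ge1$, then minimality under $C_0^\infty$ perturbations suffices for this argument, because $\eta_r*w\to w$ in $L^p$ and in the seminorm $\Hc(\cdot,\R)^{1/2}$. If $s>1/2$, every element of $\X$ with locally finite energy is bounded, by the Sobolev embedding.
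\end{rem}

\section{Asymptotic estimates for the minimizer}\label{s:dec}

The function $-u(-x)$ solves \eqref{AC} for the potential $W(-t)$, which exchanges $(\alpha,\beta)$ with $(\gamma,\delta)$. It is therefore enough to argue near $-\infty$.

Fix $\psi\in C_0^\infty((-3,-1))$ with $0\le\psi\le1$ and $\psi(-2)=1$. For large $R$, let $I_R:=(-3R,-R)$ and $\psi_R(x):=\psi(x/R)$. By \eqref{Lphi},
\begin{equation}\label{bump}
\|L\psi_R\|_1\le CR^{1-2s}\qquad\text{and}\qquad\|L\psi_R\|_\infty\le CR^{-2s}.
\end{equation}

\begin{prop}\label{decay}
Estimate \eqref{up} holds. Under \eqref{K3}, so does \eqref{low}.
\end{prop}

\begin{proof}
Since $L(1+u)=W'(u)$, we have
\begin{equation}\label{test}
\int_{I_R}W'(u)\,\psi_R\,dx=\int_\R(1+u)\,L\psi_R\,dx.
\end{equation}
Integrating \eqref{W3} gives $c(1+u)^{\alpha-1}\le W'(u)\le C(1+u)^{\beta-1}$ in $I_R$. As $u$ is increasing, \eqref{bump} and \eqref{test} yield
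\[
cR\,(1+u(-3R))^{\alpha-1}\le CR^{1-2s},
\]
which is \eqref{up}.

Outside $I_R$ we have $L\psi_R=K*\psi_R\ge0$. Under \eqref{K3}, this is at least $cR^{-2s}$ on $(0,R)$, where $1+u\ge1$. So \eqref{test} also gives
\[
CR\,(1+u(-R))^{\beta-1}\ge cR^{1-2s}-(1+u(-R))\,\|L\psi_R\|_1.
\]
The last term is $o(R^{1-2s})$, and \eqref{low} follows.
\end{proof}

\begin{prop}\label{ddecay}
Under \eqref{K3}, estimates \eqref{dlow} and \eqref{dup} hold.
\end{prop}

\begin{proof}
The function $p:=u'$ is positive, has integral $2$ and solves $Lp=W''(u)p$. By \eqref{W3} and Proposition~\ref{decay},
\begin{equation}\label{coef}
cR^{-\frac{2s(\alpha-2)}{\beta-1}}\le W''(u)\le CR^{-\frac{2s(\beta-2)}{\alpha-1}}\qquad\text{in }I_R.
\end{equation}

\emph{Lower bound.} Let $t>0$ be the largest number such that $w:=p-t\psi_R\ge0$. Then $w(x_0)=0$ for some $x_0\in I_R$, and $p(x_0)\le t\le p(-2R)$. Since $w=p$ on $(0,1)$,
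\[
Lw(x_0)\ge\int_0^1p(y)K(x_0-y)\,dy\ge cR^{-1-2s}.
\]
On the other hand, by \eqref{bump}, \eqref{coef} and $\beta-2<\alpha-1$,
\[
Lw(x_0)=W''(u(x_0))\,p(x_0)-tL\psi_R(x_0)\le CtR^{-\frac{2s(\beta-2)}{\alpha-1}}.
\]
Hence $p(-2R)\ge cR^{-1-2s+\frac{2s(\beta-2)}{\alpha-1}}$, which is \eqref{dlow}.

\emph{Upper bound.} Let $d(x):=\big(1-(2+x/R)^2\big)_+$. This function is positive exactly on $I_R$, is $(2/R)$-Lipschitz, and has maximum $d(-2R)=1$. Let $M$ be the maximum of $d^{1+2s}p$, attained at $x_0\in I_R$. Then $p(-2R)\le M$, and $g:=Md^{-1-2s}$ touches $p$ from above at $x_0$.

Set $\rho:=\eps R\,d(x_0)$ with $\eps\in(0,1/4]$. On $[x_0-\rho,x_0+\rho]$ we have $d\ge d(x_0)/2$, and so
\[
|g''|\le CMR^{-2}d(x_0)^{-3-2s}=C\eps^2\rho^{-2}p(x_0),
\]
with $C$ independent of $\eps$. In the integral defining $Lp(x_0)$, we bound the second differences of $p$ by those of $g$ for $|z|<\rho$. For $|z|\ge\rho$ we use \eqref{K3} and $\int p=2$. This gives
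\[
Lp(x_0)\le C\eps^2\rho^{-2s}p(x_0)+2\Lambda\rho^{-1-2s}-\frac\lambda s\,\rho^{-2s}p(x_0).
\]
Fix $\eps$ so that $C\eps^2\le\lambda/s$. Then $W''(u(x_0))\,p(x_0)\le2\Lambda\rho^{-1-2s}$, that is,
\[
W''(u(x_0))\,M\le2\Lambda(\eps R)^{-1-2s}.
\]
By \eqref{coef}, $p(-2R)\le CR^{-1-2s+\frac{2s(\alpha-2)}{\beta-1}}$, which is \eqref{dup}.
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{odd}}\label{s:end}

\begin{proof}[Proof of Theorem~\ref{main}]
Proposition~\ref{exist} provides a class~A minimizer $u\in\X$ with $u'>0$ and $\mathcal G(u)<+\infty$. It solves \eqref{AC} by Corollary~\ref{char} and has the stated regularity by Proposition~\ref{reg}. Uniqueness among solutions with values in $[-1,1]$ is Proposition~\ref{unique}. By Corollary~\ref{char} and Lemma~\ref{range}, every class~A minimizer in $\X$ is such a solution. Estimates \eqref{up}--\eqref{dup} are Propositions~\ref{decay} and~\ref{ddecay}, and a translation only changes their constants.
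\end{proof}

\begin{proof}[Proof of Corollary~\ref{odd}]
Let $u(0)=0$. The function $-u(-x)$ is an increasing solution of \eqref{AC} in $\X$, hence a translate of $u$. Both functions vanish only at the origin, so they coincide.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} G. Alberti and G. Bellettini, \emph{A nonlocal anisotropic model for phase transitions. Part I: the optimal profile problem}, Math. Ann. 310 (1998), 527--560.

\bibitem{BN} H. Berestycki and L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.

\bibitem{CaS} X. Cabr\'e and Y. Sire, \emph{Nonlinear equations for fractional Laplacians II: existence, uniqueness, and qualitative properties of solutions}, Trans. Amer. Math. Soc. 367 (2015), 911--941.

\bibitem{CS} L. Caffarelli and L. Silvestre, \emph{Regularity theory for fully nonlinear integro-differential equations}, Comm. Pure Appl. Math. 62 (2009), 597--638.

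\bibitem{Ch} A. Chmaj, \emph{Existence of traveling waves in the fractional bistable equation}, Arch. Math. 100 (2013), 473--480.

\bibitem{CoV} P. Constantin and V. Vicol, \emph{Nonlinear maximum principles for dissipative linear nonlocal operators and applications}, Geom. Funct. Anal. 22 (2012), 1289--1321.

\bibitem{CP} M. Cozzi and T. Passalacqua, \emph{One-dimensional solutions of non-local Allen-Cahn-type equations with rough kernels}, J. Differential Equations 260 (2016), 6638--6696.

\bibitem{CV} M. Cozzi and E. Valdinoci, \emph{Plane-like minimizers for a non-local Ginzburg-Landau-type energy in a periodic medium}, J. \'Ec. polytech. Math. 4 (2017), 337--388.

\bibitem{DDPV} F. De Pas, S. Dipierro, M. Piccinini and E. Valdinoci, \emph{Heteroclinic connections for fractional Allen-Cahn equations with degenerate potentials}, Ann. Sc. Norm. Super. Pisa Cl. Sci., to appear; arXiv:2505.20054.

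\bibitem{DDV} F. De Pas, S. Dipierro and E. Valdinoci, \emph{Optimal decay of heteroclinic solutions of the fractional Allen-Cahn equation with a degenerate potential}, arXiv:2604.06721 (2026).

\bibitem{HLP} G. H. Hardy, J. E. Littlewood and G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{MP} E. Mitidieri and S. I. Pohozaev, \emph{A priori estimates and blow-up of solutions to nonlinear partial differential equations and inequalities}, Proc. Steklov Inst. Math. 234 (2001).

\bibitem{PSV} G. Palatucci, O. Savin and E. Valdinoci, \emph{Local and global minimizers for a variational energy involving a fractional norm}, Ann. Mat. Pura Appl. 192 (2013), 673--718.

\bibitem{RS} X. Ros-Oton and J. Serra, \emph{The boundary Harnack principle for nonlocal elliptic operators in non-divergence form}, Potential Anal. 51 (2019), 315--331.

\bibitem{Tr} H. Triebel, \emph{Theory of Function Spaces}, Birkh\"auser, 1983.

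\bibitem{WZ} H. Wang and Z. Zhang, \emph{A frequency localized maximum principle applied to the 2D quasi-geostrophic equation}, Comm. Math. Phys. 301 (2011), 105--129.

\end{thebibliography}

\end{document}
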